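\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nil}{nil}

\begin{document}

\title[Period integrals in locally symmetric spaces]{Period Integrals over Hypersurfaces in Locally Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact locally symmetric space of noncompact type and of any rank. We show that integrals of Laplace eigenfunctions over a closed real analytic hypersurface are always $O(1/\sqrt{\log\lambda})$. The same bound holds for every smooth hypersurface if the universal cover is a product of spaces of rank one, and for every smooth hypersurface with regular normals in general. Over an arbitrary smooth hypersurface the integrals tend to zero. These results need none of the conditions on the second fundamental form imposed by Wyman and by Canzani and Galkowski. For Maass forms we also obtain a power saving over analytic hypersurfaces whose normals do not lie in one orbit of the isometry group.
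\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $M$ be a closed Riemannian manifold of dimension $n$, and let
\[
-\Delta e_\lambda=\lambda^2e_\lambda,\qquad \|e_\lambda\|_{L^2(M)}=1 .
\]
Let $\Sigma\subset M$ be a closed embedded hypersurface with surface measure $d\sigma$. Zelditch \cite{Zel}, extending work of Good \cite{Good} and Hejhal \cite{Hej} on hyperbolic surfaces, proved the Kuznecov formula
\begin{equation}\label{kuz}
\sum_{\lambda_j\le\lambda}\Big|\int_\Sigma e_{\lambda_j}\,d\sigma\Big|^2=c_\Sigma\lambda+O(1),\qquad c_\Sigma>0,
\end{equation}
where the sum runs over an orthonormal basis of eigenfunctions. Hence the periods are bounded. They need not decay, as the sphere and the flat torus show. In nonpositive curvature one hopes for the bound
\begin{equation}\label{goal}
\int_\Sigma e_\lambda\,d\sigma=O(1/\sqrt{\log\lambda}).
\end{equation}
For geodesics in negatively curved surfaces, Chen and Sogge \cite{CS} proved decay, and Sogge, Xi and Zhang \cite{SXZ} proved \eqref{goal}.

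In higher dimensions the known results compare $\Sigma$ with horospheres. A unit normal $v$ to $\Sigma$ is also normal to two horospheres. Let $N^\pm(v)\subset T\Sigma$ be the kernels of the differences between their second fundamental forms and that of $\Sigma$. Wyman's theorem on hypersurfaces can be stated as follows.

\begin{theorem}[\cite{Wym}]\label{wyman}
If $M$ has nonpositive curvature and $\dim N^+(v)+\dim N^-(v)\le n-2$ for every unit normal $v$, then \eqref{goal} holds.
\end{theorem}

Canzani and Galkowski \cite{CG23} weakened the hypothesis to
\begin{equation}\label{split}
N^+(v)+N^-(v)\ne T\Sigma\qquad\text{for every unit normal }v.
\end{equation}
When the geodesic flow is Anosov they also allow one of the two spaces to be all of $T\Sigma$, which covers every curve in an Anosov surface. They conjecture that no hypothesis is needed for Anosov flows. In \cite{CG19} they had obtained $o(1)$ for all hypersurfaces in constant negative curvature. See \cite{WX} for general dynamical criteria for $o(1)$, and \cite{Lut} for recent work on pointwise bounds in locally symmetric spaces.

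In higher rank the geodesic flow is not Anosov. There are also hypersurfaces on which \eqref{split} fails at every point, and whose normal flow preserves area and is hyperbolic in two opposite directions. We show that such hypersurfaces are no obstacle on a compact quotient.

\subsection{Statement of Results}

From now on $M=\Gamma\backslash X$ is a compact manifold and $X=G/K$ is a symmetric space of noncompact type. Here $G$ is the identity component of the isometry group. We assume $\Gamma\subset G$, which can be arranged by passing to a finite cover. A tangent vector is \emph{regular} if it is tangent to only one maximal flat. We call it \emph{factorwise regular} if its component in each irreducible factor of $X$ is either zero or regular in that factor.

\begin{theorem}\label{main1}
Let $\Sigma\subset M$ be a smooth closed embedded hypersurface. Suppose that at each point of $\Sigma$, either the normal is factorwise regular or $\Sigma$ is real analytic near the point. Then \eqref{goal} holds.
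\end{theorem}

\begin{theorem}\label{main2}
For every smooth closed embedded hypersurface $\Sigma\subset M$,
\[
\int_\Sigma e_\lambda\,d\sigma=o(1)\qquad\text{as }\lambda\to\infty .
\]
\end{theorem}

In rank one every nonzero vector is regular. Moreover, a closed nonpositively curved manifold of higher rank with irreducible universal cover is locally symmetric \cite{Bal,BS}. This gives the following.

\begin{corollary}\label{cor}
The bound \eqref{goal} holds in each of these cases.
\begin{enumerate}
\item $X$ is a product of spaces of rank one, $\Gamma$ is reducible or irreducible, and $\Sigma$ is any smooth closed embedded hypersurface.
\item $X$ is arbitrary and $\Sigma$ is any real analytic closed embedded hypersurface.
\end{enumerate}
In particular, on a closed nonpositively curved manifold of higher rank with irreducible universal cover, periods decay over every smooth closed embedded hypersurface, and satisfy \eqref{goal} over every analytic one.
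\end{corollary}

\begin{remark}\label{quasi}
We prove Theorems \ref{main1} and \ref{main2} for $\int_\Sigma w\Psi\,d\sigma$. Here $w$ is a fixed smooth function, and $\Psi$ is any function with $\|\Psi\|_{L^2}\le1$ and frequencies in $[\lambda,\lambda+1/\log\lambda]$. The hypothesis of Theorem \ref{main1} is needed only on $\supp w$, so pieces of hypersurfaces are covered as well. For such $\Psi$ and $w=1$ the rate \eqref{goal} is optimal for every $\Sigma$. Indeed, by \eqref{kuz} some of these windows carry a sum of size $\gtrsim1/\log\lambda$.
\end{remark}

A \emph{Maass form} is a joint eigenfunction of the $G$-invariant differential operators on $X$. Maass forms give an orthonormal basis of $L^2(M)$, and for them one can usually do much better.

\begin{theorem}\label{main3}
Let $\Sigma$ be a real analytic closed embedded hypersurface. Suppose that no component of its unit normal bundle lifts into a single $G$-orbit in $SX$. Then there is $\delta>0$ such that $\int_\Sigma e_\lambda\,d\sigma=O(\lambda^{-\delta})$ for all normalized Maass forms.
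\end{theorem}

Theorem \ref{main3} is the easiest of the three. It rests on the familiar gain from commuting operators; compare \cite{Mar,GT}.

Section \ref{RED} uses the geodesic beam estimate of Canzani and Galkowski to reduce Theorems \ref{main1} and \ref{main2} to a statement about normal geodesics that return to $\Sigma$. In Section \ref{GEO} we study the hypersurfaces whose tangent spaces are compatible with the Lyapunov splitting, and show that they are ruled by a unipotent group. Section \ref{COUNT} shows that frequent returns to such a hypersurface would produce a nontrivial element of $\Gamma$ with all eigenvalues near the unit circle, which compactness forbids. Section \ref{END} completes the proofs, and the appendix contains two calculus lemmas.

The study of returns through the stable and unstable parts of the tangent space comes from \cite{CG19,CG23}. The passage from invariant tangent spaces to algebraic structure is in the spirit of Zeghib \cite{Zeg}, and Lemma \ref{nilpotent} is a relative of the results on nilpotent subspaces in \cite{DKK}. The count follows the pattern of closing lemmas in homogeneous dynamics, as in \cite{EMV}. Lemma \ref{variation} uses Yomdin's idea of polynomial approximation \cite{Yom}.

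\subsection{Examples and Limitations of Theorems \ref{main1} and \ref{main2}}
\ \smallskip

\noindent\textbf{A Euclidean Factor.} On $S^1\times M'$ the eigenfunctions $e^{ik\vartheta}$ are constant on $\{0\}\times M'$. Thus neither theorem survives if $X$ is allowed a flat factor.
\smallskip

\noindent\textbf{A Product of Hyperbolic Planes.} In the product of two upper half planes, consider the hypersurface $\{y_1=y_2\}$ of equal heights. Its principal curvatures are $1/\sqrt2$, $-1/\sqrt2$ and $0$, and \eqref{split} fails everywhere. Similar homogeneous hypersurfaces exist in every space of higher rank \cite{BT}. In a cusp of a Hilbert modular surface, all normal geodesics of this hypersurface return to it normally at the multiples of a fixed time. So its local geometry does not prevent recurrence, and a proof must use the compactness of $M$. Theorem \ref{main1} applies to any piece of it in any compact quotient.
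\smallskip

\noindent\textbf{Singular Normals.} We expect \eqref{goal} for all smooth hypersurfaces, but we do not prove it. What remains is a nonanalytic point whose normal is singular in an irreducible factor of higher rank, and at which the function $\beta$ of Section \ref{GEO} vanishes to infinite order without vanishing identically. There we obtain only Theorem \ref{main2}. Remark \ref{sl3} shows which step fails.

\section{A Reduction to Returning Normals}\label{RED}

Let $\phi_t$ be the geodesic flow on $SM$, and let $SN\Sigma\subset SM$ be the unit normal bundle. We write $|\cdot|$ for the measure of a set, $\#$ for its cardinality, and $D^k$ for derivatives of order $k$. We use the following case of the geodesic beam estimate.

\begin{theorem}[{\cite[Theorem 11]{CG21}, restated in \cite[\S1.1]{CG23}}]\label{beams}
Put $\varrho=\lambda^{-1/4}$. For large $\lambda$ there is a finite set $\mathcal J\subset SN\Sigma$, whose $\varrho$-balls have bounded overlap, with the following property. Let $T=c\log\lambda$ with $c>0$ small and fixed, and let $w\in C^\infty(\Sigma)$ satisfy $|D^kw|\le C_k\varrho^{-k}$. Split the points of $\mathcal J$ lying over the $C\varrho$-neighborhood of $\supp w$ into sets $\mathcal B,\mathcal G_1,\mathcal G_2,\dots$. Suppose there are $1\le t_i\le T/2$ with
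\begin{equation}\label{nonloop}
d(\phi_tz,z')>\lambda^{-1/8}\qquad\text{for }z,z'\in\mathcal G_i,\quad t_i\le t\le T .
\end{equation}
If $\|\Psi\|_{L^2}\le1$ and $\Psi$ has frequencies in $[\lambda,\lambda+\omega]$, where $0\le\omega\le1/\log\lambda$, then
\[
\Big|\int_\Sigma w\Psi\,d\sigma\Big|\lesssim(\varrho^{n-1}\#\mathcal B)^{1/2}+\sum_i\Big(\frac{t_i}{T}\,\varrho^{n-1}\#\mathcal G_i\Big)^{1/2}+\omega+\lambda^{-1}.
\]
The implied constant does not depend on $c$ or on the splitting.
\end{theorem}

To obtain this from the cited statement, take $h=1/\lambda$, $\delta=1/3$ and $R(h)=\varrho$, and let $\mathcal J$ be the centers of a good cover by tubes. For small $c$, condition \eqref{nonloop} makes the tubes in $\mathcal G_i$ non-self-looping on $[t_i+3,T-3]$.

The \emph{type} of a vector $[g,Y]\in SM$, with $g\in G$ and $Y$ in the Lie algebra of $G$, will mean the dimension of the centralizer of $Y$. The rest of the paper is mainly devoted to the next proposition.

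\begin{proposition}\label{key}
Each $\rho_0\in SN\Sigma$ has an open neighborhood $L'=L_+\sqcup L_-$ in $SN\Sigma$ for which there are constants $A,C,\delta>0$ and sets $Z_l\subset L'$, $l=0,1,2,\dots$, with the following properties.
\begin{enumerate}
\item The $e^{-Al}$-neighborhood of $Z_l$ in $SN\Sigma$ has measure at most $Ce^{-\delta l}$.
\item Let $z,z'$ both lie in $L_+$ or both lie in $L_-$, and suppose $d(\phi_tz,z')\le e^{-Al}$ for some $t\in[l,l+1]$. Then $z\in Z_l$ or $z'\in Z_l$, provided one of these conditions holds:
\begin{enumerate}
\item $\rho_0$ is factorwise regular;
\item $\Sigma$ is analytic near the base point of $\rho_0$;
\item $z$ is within $e^{-Al}$ of a vector of the same type as $\rho_0$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In the setting of Theorem \ref{main1}, cover $SN\Sigma$ by finitely many neighborhoods $L'$ for which (a) or (b) holds. Assign each point of $\mathcal J$ to one of the sets $L_\pm$ containing it. Choose $c$ so that $e^{-AT}\ge\lambda^{-1/8}$ for all the constants $A$ involved.

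Among the points assigned to a given $L_\pm$, let $\mathcal G_{(l)}$ consist of those for which $l$ is the largest index $\le T$ with $z\in Z_l$. We may take $Z_0=L'$, so this index exists. By (2), the set $\mathcal G_{(l)}$ satisfies \eqref{nonloop} for $l+1\le t\le T$. By (1) and bounded overlap, $\varrho^{n-1}\#\mathcal G_{(l)}\lesssim e^{-\delta l}$. Put the sets with $l+1>T/2$ into $\mathcal B$. Theorem \ref{beams} gives
\[
\Big|\int_\Sigma w\Psi\,d\sigma\Big|\lesssim e^{-\delta T/4}+T^{-1/2}\sum_l(l+1)^{1/2}e^{-\delta l/2}+\frac1{\log\lambda}\lesssim\frac1{\sqrt{\log\lambda}} .
\]

For Theorem \ref{main2}, fix $\varepsilon>0$. There are finitely many types, so we can choose compact sets $F_1,\dots,F_m\subset SN\Sigma$, each consisting of vectors of one type, whose union has complement of measure less than $\varepsilon$. Cover each $F_i$ by finitely many neighborhoods $L'$ centered at points of $F_i$. The points of $\mathcal J$ within $\varrho$ of some $F_i$ are treated as above, using (c). Put the other points into $\mathcal B$. Their $\varrho$-balls miss every $F_i$, so they add $O(\varepsilon)$ to $\varrho^{n-1}\#\mathcal B$. The limit superior of the periods is therefore $O(\varepsilon^{1/2})$.
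\end{proof}

\section{Geometry of the Normal Flow}\label{GEO}

\subsection{Frames}

Let $\fg=\fk\oplus\fp$ be the Cartan decomposition. The metric on $\fp$ extends to an invariant symmetric form $\langle\,,\rangle$ on $\fg$, which is a positive multiple of the Killing form on each simple factor. Norms refer to the inner product obtained by changing its sign on $\fk$. We identify $G$ with its adjoint group. Then $K$ acts orthogonally, and $\ad Y$ is symmetric for $Y\in\fp$.

Fix $\rho_0=[g_0,Y_0]\in SN\Sigma$, with $Y_0\in\fp$ a unit vector. Put
\[
\fg_j=\{Z\in\fg:[Z,Y_0]=jZ\},\qquad\fl=\fg_0,\qquad\fn^\pm=\bigoplus_{\pm j>0}\fg_j,\qquad\fn=\fn^+\oplus\fn^- .
\]
Let $K_0$ be the stabilizer of $Y_0$ in $K$, and let $\mathcal V$ be a small ball about $Y_0$ in the unit sphere of $\fl\cap\fp$. The space $\fl\cap\fp$ is normal to the $K$-orbit of $Y_0$. Hence $(\Gamma\backslash G)\times\mathcal V$ is a principal $K_0$-bundle over a flow invariant neighborhood of $\rho_0$ in $SM$. We call its points \emph{frames}. The flow lifts to $(g,Y)\mapsto(ge^{tY},Y)$.

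A tangent vector to the frame bundle is a pair $(\Omega,\dot Y)$ with $\Omega=g^{-1}\dot g\in\fg$. Write $\Omega=\Omega_0+\Omega_\fn$ and $\Omega_\fn=\sum_{j\ne0}\Omega_j$ according to the grading. Let $J$ be the $\fp$-part of $\Omega_0$, and let $J'=\dot Y+[\Omega_0-J,Y]$. The triple $(\Omega_\fn,J,J')$ depends only on the frame and on the projected vector in $SM$. So a frame identifies the tangent space of $SM$ with a hyperplane in the graded space
\[
E=\bigoplus_jE_j,\qquad E_j=\fg_j\ \ (j\ne0),\qquad E_0=(\fl\cap\fp)\oplus(\fl\cap\fp),
\]
which has dimension $2n$. The group $K_0$ preserves the grading. The contact form is $\alpha=\langle Y,\Omega\rangle$, and the Maurer--Cartan equation gives
\begin{equation}\label{symp}
d\alpha(v_1,v_2)=\langle J_1',J_2\rangle-\langle J_2',J_1\rangle-\langle Y,[\Omega_\fn(v_1),\Omega_\fn(v_2)]\rangle .
\end{equation}
This is a symplectic form on $E$, and it pairs $E_j$ with $E_{-j}$.

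The time $t$ flow sends $\Omega$ to
\begin{equation}\label{Omega}
e^{-t\ad Y}\Omega+\int_0^te^{-s\ad Y}\dot Y\,ds .
\end{equation}
So it acts on $E$ by $e^{tS(Y)}$, where $S(Y)=-\ad Y$ on $\fn$ and $S(Y)(J,J')=(J',(\ad Y)^2J)$ on $E_0$.

The space $\bigwedge^nE$ inherits a grading, whose degrees we call weights. Fix $\kappa>0$ smaller than every gap between weights and every positive $j$ that occurs. Put $\epsilon=\kappa/4n$. We take $\mathcal V$ so small that $\|\ad Y|_\fl\|\le\epsilon/2$ and
\begin{equation}\label{rates}
\big\|e^{t(S(Y)-j)}|_{E_j}\big\|\le Ce^{\epsilon|t|}\qquad(t\in\R,\ Y\in\mathcal V).
\end{equation}

\subsection{Graded Tangent Spaces}

Let $L\subset SN\Sigma$ be a small closed coordinate cube centered at $\rho_0$. For a small $t_0>0$ put
\[
\Lambda=\{\phi_tz:z\in L,\ |t|\le2t_0\}.
\]
This is an $n$-dimensional box on which $d\alpha$ vanishes. Choose a smooth frame field $(f,Y)$ over $L$, with $Y(\rho_0)=Y_0$, and take it analytic if $\Sigma$ is analytic there. Extend it over $\Lambda$ by the flow, and lift $f$ to a map $\Lambda\to G$. The tangent spaces of $\Lambda$ become Lagrangian subspaces $T(y)\subset E$. Write $T_0=T(\rho_0)$. Let $\pi(y)\in\bigwedge^nE$ be the Pl\"ucker vector of $T(y)$, normalized so that its orthogonal projection to the line $\bigwedge^nT_0$ is a fixed unit vector.

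A subspace of $E$ is \emph{graded} if it is the sum of its intersections with the $E_j$. This happens exactly when its Pl\"ucker vector has a single weight. \emph{For the rest of this section and in Section \ref{COUNT} we assume that $T_0$ is graded}, of weight $\chi$. Let $\pi_+$ and $\pi_-$ be the parts of $\pi$ of weights greater than and less than $\chi$, and put
\[
\beta=(\pi_+,\pi_-).
\]
For $z\in L$, the vector $\pi_\pm(\phi_tz)$ is obtained from $\pi_\pm(z)$ by an invertible linear map depending smoothly on $(z,t)$.

The space $T(y)$ is the graph of a small linear map $T_0\to T_0^\perp$. In graded bases, the entries of this map that change the degree are coordinates of $\beta(y)$. Deleting them produces a graded subspace $T^{\rm gr}(y)$, which depends smoothly on $y$. Put
\[
\ft_j(y)=T^{\rm gr}(y)\cap\fg_j\quad(j\ne0),\qquad\ft(y)=\bigoplus_{j\ne0}\ft_j(y).
\]
Since $T_0$ is graded and Lagrangian,
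\begin{equation}\label{dims}
\dim\ft_j+\dim\ft_{-j}=\dim\fg_j .
\end{equation}
We differentiate $\fg$-valued functions on $\Lambda$ by $\nabla_vZ=vZ+[\Omega_0(v),Z]$, where $\Omega=f^{-1}df$.

Consider the following relations between a vector $Y\in\overline{\mathcal V}$ and a graded subspace $\ft\subset\fn$:
\begin{equation}\label{rel}
[\ft_i,\ft_j]\subset\ft_{i+j}\ \ (i+j\ne0),\qquad[[\ft_j,\ft_{-j}],\ft_i]\subset\ft_i,\qquad\langle Y,[\ft_j,\ft_{-j}]\rangle=0 .
\end{equation}
Their \emph{defect} is the largest distance from a left side, evaluated on unit vectors, to the corresponding right side.

\begin{lemma}\label{parallel}
Suppose $\|\beta\|_{C^2}\le\theta$ on a ball in $\Lambda$, where $0\le\theta\le1$. Then on that ball:
\begin{enumerate}
\item $\nabla_vZ\in\ft_j+O(\theta|v||Z|)$ for every section $Z$ of $\ft_j$;
\item the relations \eqref{rel} hold for $(Y(y),\ft(y))$ with defect $O(\theta)$.
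\end{enumerate}
The constants do not depend on the ball.
\end{lemma}

\begin{proof}
Fix smooth bases of the graded pieces of $T^{\rm gr}$ over $\Lambda$. For a basis vector $Z$, let $\hat Z$ be the vector field on $\Lambda$ having the same projection to $T_0$. As an $E$-valued function, $\hat Z=Z+O(\theta)$ in $C^2$. These fields span $T\Lambda$, so $\Omega_j(v)\in\ft_j+O(\theta|v|)$ for every $v$. The $\fg_j$-component of the Maurer--Cartan equation reads
\[
\nabla_v\Omega_j(w)-\nabla_w\Omega_j(v)+[\Omega_\fn(v),\Omega_\fn(w)]_j=\Omega_j([v,w]),
\]
and its right side lies in $\ft_j+O(\theta)$. Let $v=\hat Z$ and $w=\hat W$, where $Z$ and $W$ have degrees $i$ and $i'$.

If $i,i'\ne0$ and $j=i+i'\ne0$, the first two terms are $O(\theta)$. This gives the first relation in \eqref{rel}. If $i'=j$ and $i\ne j$, the second and third terms are $O(\theta)$, including when $i=0$. Therefore
\begin{equation}\label{offdiag}
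\nabla_{\hat Z}W\in\ft_j+O(\theta)\qquad\text{when $W$ has degree $j$ and $Z$ has degree }i\ne j .
\end{equation}

Since $d\alpha$ vanishes on $\Lambda$, formula \eqref{symp} gives
\begin{equation}\label{iso}
\langle Y,[W,W']\rangle=O(\theta)\ \text{ in }C^2\qquad(W\in\ft_j,\ W'\in\ft_{-j}).
\end{equation}
This is the third relation. The pairing in \eqref{iso} is nondegenerate on $\fg_j\times\fg_{-j}$. So by \eqref{dims}, $\ft_j$ is within $O(\theta)$ of the annihilator of $\ft_{-j}$.

Now let $Z$ have degree $j$, and differentiate \eqref{iso} along $v=\hat Z$. We have $\nabla_vY=J'(v)+[J(v),Y]=O(\theta)$, and $\nabla_vW'\in\ft_{-j}+O(\theta)$ by \eqref{offdiag}. Hence $\langle Y,[\nabla_vW,W']\rangle=O(\theta)$ for all $W'$. So \eqref{offdiag} also holds for $i=j$, which proves (1).

Only one derivative of $\beta$ was used, so the errors in \eqref{offdiag} are $O(\theta)$ in $C^1$. It follows that the curvature of $\nabla$ preserves each $\ft_i$ up to $O(\theta)$. By the $\fl$-component of the Maurer--Cartan equation, this curvature is $-\ad[\Omega_\fn(v),\Omega_\fn(w)]_0$. This gives the second relation.
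\end{proof}

\subsection{Nilpotence}

Put $D=\dim\fg$. For a graded subspace $\ft\subset\fn$, let $\nil(\ft)$ be the maximum of $\|\ad Z_1\cdots\ad Z_D\|$ over vectors $Z_i\in\ft$ of norm at most one. Thus $\nil(\ft)=0$ means that $\ad\ft$ generates a nilpotent associative algebra.

Call $Y\in\fl\cap\fp$ \emph{tame} if it commutes with $[\fg_j,\fg_{-j}]$ for all $j\ne0$. This is a linear, $K_0$-invariant condition. We will use two sources of tame vectors.

First, a vector $Y\in\mathcal V$ of the same type as $Y_0$ is tame, since its centralizer is contained in $\fl$ and hence equals $\fl$. Second, if $Y_0$ is factorwise regular, then every $Y\in\mathcal V$ is tame. Indeed, $[\fg_j,\fg_{-j}]$ lies in the sum of the simple factors in which $Y_0$ has a nonzero component, and in each of these $\fl\cap\fp$ is central in $\fl$.

\begin{lemma}\label{nilpotent}
Let $\mathcal V$ be small enough. If $Y\in\overline{\mathcal V}$ is tame and $(Y,\ft)$ satisfies \eqref{rel}, then $\nil(\ft)=0$.
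\end{lemma}

\begin{proof}
By \eqref{rel} and the Jacobi identity, $\fr=\ft+\sum_j[\ft_j,\ft_{-j}]$ is a Lie algebra. It is normalized by $Y_0$, and $\ft=[Y_0,\ft]$. If $\fr$ is solvable, then Lie's theorem applied to $\fr+\R Y_0$ gives the conclusion.

Otherwise $\fr$ has a Levi factor $\fs\ne0$. By Mostow's theorem \cite{Mos} we may choose $\fs$ invariant under the semisimple derivation $\ad Y_0$. On $\fs$ this derivation equals $\ad h$ for some $h\in\fs$. It is nonzero, because the quotient of $\fr$ by its radical is generated by the image of $\ft$. The element $h$ is real diagonalizable on $\fs$, and hence on $\fg$. It has a nonzero eigenvalue in common with $Y_0$, so $\langle h,h\rangle\ge c$ for a constant $c>0$ depending only on $Y_0$.

Since $[Y_0,h]=0$, we have $h\in\sum_j[\ft_j,\ft_{-j}]$. Therefore $\langle Y,h\rangle=0$, and $[Y,h]=0$ by tameness. Also $Y_0-h$ centralizes $\fs=[\fs,\fs]$, so $\langle Y_0-h,h\rangle=0$. Combining these facts,
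\[
\langle h,h\rangle=\langle Y_0-Y,h\rangle .
\]
The elements $Y_0-Y$ and $h$ commute and are real diagonalizable, so the form is positive semidefinite on their span. The Cauchy--Schwarz inequality gives $c\le\langle h,h\rangle\le|Y-Y_0|^2$. This is false for small $\mathcal V$.
\end{proof}

\begin{remark}\label{sl3}
Tameness is needed. In $\mathfrak{sl}_3(\R)$ take, up to normalization, $Y_0=\operatorname{diag}(1,1,-2)$ and $Y=\operatorname{diag}(1+s,1-s,-2)$ with $s\ne0$ small. In terms of elementary matrices, let $\ft$ be spanned by $e_{13}+e_{23}$ and $(3-s)e_{31}-(3+s)e_{32}$. Then \eqref{rel} holds, but $\ft$ generates a copy of $\mathfrak{sl}_2(\R)$.
\end{remark}

We use the \L ojasiewicz inequality in the following form \cite[Corollary 2.6.7]{BCR}. Let $F_1,F_2$ be continuous semialgebraic functions on a compact semialgebraic set, with $F_2=0$ wherever $F_1=0$. Then $|F_2|\le C|F_1|^{c}$ for some $c>0$. With Lemma \ref{nilpotent}, this gives $c_0\in(0,1]$ such that
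\begin{equation}\label{loj}
\nil(\ft)\le C\big(\text{defect of }(Y,\ft)+\text{distance from $Y$ to the tame vectors}\big)^{c_0}.
\end{equation}

\section{Counting Bounds}\label{COUNT}

Compactness of $M$ enters through the following fact. There is $c_\Gamma>0$ such that
\begin{equation}\label{systole}
\text{every $\gamma\in\Gamma\setminus\{1\}$ has spectral radius at least $1+c_\Gamma$ on }\fg .
\end{equation}
Indeed, if $\ell>0$ is the length of the shortest closed geodesic, then for $o\in X$ the base point we have $k\ell\le d(o,\gamma^ko)\le C\log\|\gamma^k\|$ for all $k\ge1$.

\begin{proposition}\label{count}
Suppose that $T_0$ is graded, that $T_0\cap\fn^+\ne0$, and that $L$ is small. There is an integer $N$ such that the following holds for all sufficiently small $\delta>0$. For $\tau>0$ put $\eta=e^{-\delta\tau}$ and $\theta=\eta^N$. Fix $C_1$, and let $Q_\tau$ be the set of $z\in L$ for which some $y\in\Lambda$ satisfies:
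\begin{enumerate}
\item $\phi_\tau z$ is within $\theta$ of $y$, and $D\phi_\tau(T_z\Lambda)$ is within $\theta$ of $T_y\Lambda$;
\item $\|\beta\|_{C^2}\le C_1\theta$ on the $\eta$-ball about $y$ in $\Lambda$;
\item $\nil(\ft(y))\le C_1\theta^{c_0}$.
\end{enumerate}
Then $|Q_\tau|\le C\eta$ for large $\tau$.
\end{proposition}

\begin{proof}
Put $R=\eta^{-n-1}$. We choose $N$ in Step 2, and then require $(3N+n+2)\delta<\kappa/2$.
\smallskip

\emph{Step 1: Cutting into arcs.}
Some coordinate vector field of $L$ has a nonzero $\fn^+$-component at $\rho_0$, and hence throughout $L$. By Fubini's theorem it suffices to estimate the measure of $Q_\tau$ on each coordinate line $x\mapsto z(x)$ in that direction. Along such a line put
\[
g(x)=f(z(x))e^{\tau Y(z(x))},\qquad V(x)=g(x)^{-1}g'(x),\qquad P(x)=e^{\tau S(Y(z(x)))}\pi(z(x)).
\]
Thus $P(x)$ is a Pl\"ucker vector of $D\phi_\tau(T_{z(x)}\Lambda)$ in the frame given by $g(x)$. By \eqref{Omega} and \eqref{rates}, the $\fn^+$-component of $V$ has norm $\gtrsim e^{3\kappa\tau/4}$, and the other components are $O(e^{\kappa\tau/4})$. So $V/|V|$ is within $O(\theta)$ of $\fn^+$, and within $O(\theta)$ of the subspace represented by $P$.

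By Duhamel's formula, there is $b$ such that every derivative of $V$ and of $P$ is $O(e^{b\tau})$, while $|V|,|P|\ge e^{-b\tau}$. Lemma \ref{variation} cuts the line into $O(\theta^{-3})$ intervals on which $V$ and $P$ are constant up to a relative error $O(\theta)$. Measure length on the line by $|V|\,dx$. Cut each interval into arcs of length $R$ and one shorter remainder. The remainders have total Lebesgue measure $O(\theta^{-3}Re^{-\kappa\tau/2})=O(\eta)$.

Fix an arc. On it, length is proportional to Lebesgue measure up to a factor of two. We shall prove the following claim.
\begin{quote}
If two points of $Q_\tau$ on the arc have corresponding points $y,y'\in\Lambda$ with $d(y,y')\le\eta$, then the length $s$ between them is $O(1)$.
\end{quote}
Since $\Lambda$ is covered by $O(\eta^{-n})$ sets of diameter $\eta$, the claim shows that $Q_\tau$ occupies a proportion $O(\eta^{-n}/R)=O(\eta)$ of the arc. This proves the proposition.
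\smallskip

\emph{Step 2: Proof of the claim.}
Let $x<x'$ be the parameters of the two points. By (1) there are $\gamma,\gamma'\in\Gamma$ and $k,k'\in K_0$ with
\begin{equation}\label{frames}
g(x)=\gamma f(y)k\,(1+O(\theta)),\qquad g(x')=\gamma'f(y')k'\,(1+O(\theta)).
\end{equation}
Moreover, $P(x)$ and $P(x')$ represent subspaces within $O(\theta)$ of $k^{-1}T(y)$ and $k'^{-1}T(y')$. By Step 1 these are close to each other, and by (2) they are nearly graded. Hence, up to errors $O(\theta)$,
\begin{equation}\label{match}
kk'^{-1}\ft(y')=\ft(y),\qquad kV/|V|\in\ft(y)\ \text{ along the whole arc}.
\end{equation}

Join $y$ to $y'$ by a segment $y(a)$, $0\le a\le1$, in $\Lambda$. Let $l(a)$ solve $\dot l=-\Omega_0(\dot y)\,l$ with $l(0)=1$. It centralizes $Y_0$, and $l(a)=1+O(\eta)$. By Lemma \ref{parallel}(1), the space $l(a)^{-1}\ft(y(a))$ stays within $O(\theta)$ of $\ft(y)$. The path $r(a)=f(y)^{-1}f(y(a))\,l(a)$ satisfies
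\[
r^{-1}\dot r=l^{-1}\cdot\Omega_\fn(\dot y)\in\ft(y)+O(\theta),
\]
where the dot on the right denotes the adjoint action. Write $l=l(1)$ and $r=r(1)$, and put $m=kk'^{-1}l$. Then $m$ is within $O(\eta)$ of an orthogonal map, and $m\ft(y)$ is within $O(\theta)$ of $\ft(y)$ by \eqref{match}. With $u=kg(x)^{-1}g(x')k^{-1}$, equation \eqref{frames} gives
\begin{equation}\label{product}
f(y)^{-1}\gamma^{-1}\gamma'f(y)=u\,m\,r^{-1}+O(\theta\|u\|).
\end{equation}

We now pass to exact data. Consider the compact semialgebraic set of pairs $(\ft,m)$, where $\ft\subset\fn$ is graded and $m$ is an automorphism of $\fg$ with $\|m^{\pm1}\|\le2$. Apply the \L ojasiewicz inequality on it and use (3). For large $\tau$ we find a pair $(\ft_*,m_*)$ within $O(\theta^{c_1})$ of $(\ft(y),m)$ such that
\[
\nil(\ft_*)=0,\qquad m_*\ft_*=\ft_* .
\]
The exponent $c_1\in(0,1]$ depends only on $c_0$, $\fg$ and $Y_0$. Choose $N$ so that $\theta^{c_1}R^{10D^2}\le\eta$.

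Let $\mathcal A$ be the nilpotent associative algebra generated by $\ad\ft_*$. The equation for $r$ shows that $r^{-1}=r_*+O(\theta^{c_1})$ with $r_*\in1+\mathcal A$. By Step 1 and \eqref{match}, $u$ is the value at time $s\le R$ of a path starting at $1$ whose left logarithmic derivative is $Z_*+O(\theta^{c_1})$, for a fixed unit vector $Z_*\in\ft_*$. Since $\|e^{a\ad Z_*}\|\lesssim R^D$ for $|a|\le R$, Gronwall's inequality gives
\begin{equation}\label{unip}
u=u_*+O(\theta^{c_1}R^{2D+1}),\qquad u_*=e^{s\ad Z_*}\in1+\mathcal A .
\end{equation}

The filtration of $\fg$ by the spaces $\mathcal A^i\fg$ is preserved by $m_*$. Both $u_*$ and $r_*$ act trivially on its successive quotients. So $u_*m_*r_*$ has the same characteristic polynomial as $m_*$. By \eqref{product}, \eqref{unip} and the choice of $N$, the characteristic polynomial of $\gamma^{-1}\gamma'$ is within $O(\eta)$ of that of an orthogonal map. For large $\tau$, \eqref{systole} forces $\gamma=\gamma'$.

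Now \eqref{frames} gives $\|u\|\le2$, so $\|u_*\|\le3$. The operator $s\ad Z_*=\log u_*$ is a fixed polynomial in the unipotent operator $u_*$. Hence $s=O(1)$, as claimed.
\end{proof}

\section{The Conclusion of the Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{END}

\begin{proof}[Proof of Proposition \ref{key}]
Let $L'$ be the open cube concentric with $L$ and of half its size. For bounded $l$ we take $Z_l=L'$, so we may assume $l$ is large. The constant $A$ will be taken large at the end.

Suppose $z,z'\in L'$ and $d(\phi_tz,z')\le e^{-Al}$ with $t\in[l,l+1]$. Choose $\tau\in t_0\mathbb N$ with $\tau\le t<\tau+t_0$, and put $y=\phi_{\tau-t}z'\in\Lambda$. Only boundedly many $\tau$ occur for each $l$. In each case below we put $z$ or $z'$ into $Z_l$, and check that its $e^{-Al}$-neighborhood lies in a set of exponentially small measure depending only on $\tau$.
\smallskip

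\emph{Returns that are not tangential.}
Let $\zeta:SM\to\R^{n-1}$ be a smooth map which is a defining function for $\Lambda$ near each of its points, with $\Lambda$ slightly enlarged. Put $F=\zeta\circ\phi_\tau|_L$. Fix $b$ such that the first two derivatives of $\phi_{\pm\tau}$ are $O(e^{b\tau})$. On the $e^{-Al}$-neighborhood of $z$ we have $|F|\lesssim e^{(b-A)\tau}$.

If $|DF(z)|\ge2e^{-A\tau/4}$, then $|DF|\ge e^{-A\tau/4}$ on that neighborhood. By Lemma \ref{sublevel}(1), the set where both inequalities hold has measure $O(e^{(2b-A/2)\tau})$. In this case we put $z$ into $Z_l$.

Otherwise, for $A$ large, every $z_1\in L$ within $e^{-Al}$ of $z$ satisfies
\begin{equation}\label{tangent}
d(\phi_\tau z_1,y)\le e^{-\kappa\tau},\qquad d\big(D\phi_\tau(T_{z_1}\Lambda),T_y\Lambda\big)\le e^{-\kappa\tau}.
\end{equation}
We assume this from now on. In particular, for some scalar $\mu\ne0$ and some $k\in K_0$,
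\begin{equation}\label{plucker}
k\,e^{\tau S(Y(z))}\pi(z)=\mu\big(\pi(y)+O(e^{-\kappa\tau})\big).
\end{equation}

\emph{The case where $T_0$ is not graded.}
Here $\pi(\rho_0)$ has nonzero components of two weights $\chi_1<\chi_2$. If $L$ and $t_0$ are small, these components are bounded below on $\Lambda$. Comparing them in \eqref{plucker} and using \eqref{rates}, we get
\[
e^{(\chi_2-n\epsilon)\tau}\lesssim|\mu|\lesssim e^{(\chi_1+n\epsilon)\tau}.
\]
This is impossible for large $\tau$. So there is nothing more to do, and we take $L_+=L'$.
\smallskip

\emph{The case where $T_0$ is graded.}
If $T_0\cap\fn^+\ne0$, put
\[
L_+=\{z\in L':|\pi_+(z)|\le|\pi_-(z)|\}.
\]
Otherwise put $L_+=\emptyset$. In both cases let $L_-=L'\setminus L_+$.

By \eqref{dims}, if $T_0\cap\fn^+=0$ then $T_0\supset\fn^-$. Then $\chi$ is the lowest weight, and $\pi_-\equiv0$. Similarly, if $T_0\cap\fn^-=0$, then $\pi_+\equiv0$ and $L_-$ is empty. So $|\pi_-|\le|\pi_+|$ on $L_-$, and $T_0\cap\fn^-\ne0$ whenever $L_-\ne\emptyset$.

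Reversing time exchanges $\fn^+$ with $\fn^-$, $\pi_+$ with $\pi_-$, and $z$ with $z'$. It changes the precision of a return only by a factor $O(e^{bl})$. Thus the argument for $L_-$ is the time reversal of the argument for $L_+$, with a larger $A$. We therefore assume $z,z'\in L_+$.

The components of weight $\chi$ in \eqref{plucker} give $|\mu|\gtrsim e^{(\chi-n\epsilon)\tau}$. The components of lower weight then give $|\pi_-(y)|\lesssim e^{-\kappa\tau/2}$. The same bound holds at $z'$. Since $z'\in L_+$, we conclude that
\begin{equation}\label{small}
|\beta(z')|\lesssim e^{-\kappa\tau/2}.
\end{equation}

Let $N$ be as in Proposition \ref{count}, and fix $B\ge N+1$. Put $c'=4^{-B}\kappa/3$. Suppose that $|D^i(\beta|_L)(z')|\ge2e^{-c'\tau}$ for some $1\le i\le B$. Then the $e^{-Al}$-neighborhood of $z'$ lies in the set of Lemma \ref{sublevel}(2) with $s=e^{-\kappa\tau/3}$. That set has measure $O(e^{-c'\tau})$, and we put $z'$ into $Z_l$.

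Otherwise all derivatives of $\beta$ of order at most $B$ are $O(e^{-c'\tau})$ at $z'$, and hence at $y$. Take $\delta$ as in Proposition \ref{count}, with $N\delta\le c'$. Taylor's formula gives condition (2) of that proposition. By \eqref{tangent}, condition (1) holds for every $z_1$ within $e^{-Al}$ of $z$. It remains to check condition (3).

Under (a) or (c), the vector $Y(y)$ is within $O(e^{-Al})$ of a tame vector, because the flow conserves $Y$ modulo $K_0$. So (3) follows from Lemma \ref{parallel}(2) and \eqref{loj}.

Under (b), the function $\beta|_L$ is analytic. Suppose first that it does not vanish identically. Choose $B$ at least its order of vanishing at $\rho_0$, and $L$ so small that $\max_{i\le B}|D^i(\beta|_L)|$ is bounded below. By \eqref{small}, the point $z'$ has then already been put into $Z_l$.

Suppose instead that $\beta\equiv0$, and apply Lemma \ref{parallel} with $\theta=0$. The pair $(Y_0,\ft(\rho_0))$ satisfies \eqref{rel}, and $Y_0$ is tame. So $\nil(\ft(\rho_0))=0$ by Lemma \ref{nilpotent}. The bundle $\ft$ is parallel, and parallel transport acts by automorphisms of $\fg$. Hence $\nil(\ft(y))=0$, and (3) holds again.

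In all remaining cases, then, the $e^{-Al}$-neighborhood of $z$ lies in $Q_\tau$, which has measure $O(e^{-\delta\tau})$. We put $z$ into $Z_l$, and the proof is complete.
\end{proof}

This finishes the proofs of Theorems \ref{main1} and \ref{main2}.

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume that $\Sigma$ is connected. The $K$-invariant polynomials on $\fp$ separate orbits. So some homogeneous invariant polynomial is nonconstant on a component of $SN\Sigma$, and so is its square $p$. Since $p$ is even, its value on the unit normal defines a nonconstant analytic function on $\Sigma$, which we also call $p$.

Let $h=1/\lambda$, and let $d$ be the degree of $p$. There is an invariant differential operator $\mathcal D$ of order $d$ with principal symbol $p$, obtained by symmetrization \cite[Chapter II]{Hel}. We have $h^d\mathcal De_\lambda=\nu e_\lambda$ for some number $\nu$. Let $\psi\in C_c^\infty((-2,2))$ equal one on $[-1,1]$, and put
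\[
w_1=\psi(h^{-1/2}|p-\nu|^2),\qquad w_2=1-w_1 .
\]
The derivatives of order $k$ of these functions are $O(h^{-k/4})$, uniformly in $\nu$.

The $Ch^{1/4}$-neighborhood of $\supp w_1$ lies in $\{|p-\operatorname{Re}\nu|\lesssim h^{1/4}\}$. By analyticity and compactness there is $B$ such that $\max_{1\le i\le B}|D^ip|$ is bounded below on $\Sigma$. Lemma \ref{sublevel}(2) shows that this set has measure $O(h^{2\delta})$ for some $\delta\in(0,1)$, uniformly in $\nu$. Apply Theorem \ref{beams} with $\omega=0$ and all points in $\mathcal B$. It gives $\int_\Sigma w_1e_\lambda\,d\sigma=O(h^\delta)$.

For $w_2$, use a fixed partition of unity to work in Fermi coordinates $(x,x_n)$. Let $U=(e_\lambda,h\partial_{x_n}e_\lambda)|_\Sigma$. Restrict the equation $(h^d\mathcal D-\nu)e_\lambda=0$ and its first normal derivative to $\Sigma$. Eliminate the higher normal derivatives by means of $-h^2\Delta e_\lambda=e_\lambda$. Since $d$ is even, the result is
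\[
(p-\nu)U=\mathcal RU .
\]
Here $\mathcal R$ is a matrix whose entries are finite sums of terms $a(x)h^i(h\partial_x)^\alpha$ with $i+|\alpha|\ge1$.

We have $|p-\nu|\ge h^{1/4}$ on $\supp w_2$. So we may substitute $U=(p-\nu)^{-1}\mathcal RU$ in $\int w_2U\,d\sigma$ and integrate by parts. This replaces $w_2$ by $h^{1/2}$ times a matrix function with the same support condition and the same derivative bounds. Since $U$ is polynomially bounded in $\lambda$, iterating gives $\int_\Sigma w_2e_\lambda\,d\sigma=O(h^\infty)$.
\end{proof}

\section{Appendix}

\subsection{Sublevel Sets}

\begin{lemma}\label{sublevel}
Let $F$ be a smooth vector valued function on a fixed cube.
\begin{enumerate}
\item If $|D^2F|\le H$ and $0<a_1\le H$, then
\[
|\{|F|\le a_0,\ |DF|\ge a_1\}|\le CHa_0/a_1^2 .
\]
\item Let $B\ge1$, $c=4^{-B}$ and $0<s\le1$. The set where $|F|\le s$ and $|D^iF|>s^c$ for some $1\le i\le B$ has measure at most $Cs^c$. The constant depends only on bounds for $D^2F,\dots,D^{B+1}F$.
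\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to treat one component $F_1$ and one coordinate direction $x_1$, with $|\partial_1F_1|\gtrsim a_1$. Cut each line in that direction into $O(H/a_1)$ intervals of length a small multiple of $a_1/H$. On an interval meeting the set, $F_1$ is monotone with slope $\gtrsim a_1$. So the set meets the interval in measure $O(a_0/a_1)$.

For (2), put $s_i=s^{4^{-i}}$. At a point of the set, take the first $i$ with $|D^iF|>s_i$. Then $1\le i\le B$ and $|D^{i-1}F|\le s_i^4$. By (1) applied to $D^{i-1}F$, these points have measure $O(s_i^2)=O(s^c)$.
\end{proof}

\subsection{A Variation Lemma}

\begin{lemma}\label{variation}
Fix $a,b>0$ and put $\theta=e^{-a\tau}$, with $\tau$ large. Let $w$ be a smooth vector valued function on a fixed interval, with $|w|\ge e^{-b\tau}$ and $|w^{(i)}|\le C_ie^{b\tau}$ for all $i\ge0$. Then the interval can be cut into $O(\theta^{-3})$ subintervals, on each of which $|w(x)-w(x')|\lesssim\theta|w(x)|$.
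\end{lemma}

\begin{proof}
First cut into intervals of length at most $\theta$. On each of them, $w$ is within $\theta e^{-b\tau}$ of a Taylor polynomial whose degree depends only on $a$ and $b$. Cut again wherever a nonconstant coordinate of this polynomial takes one of the values $\pm(1+\theta)^i\theta e^{-b\tau}$, $i\ge0$. Only $O(\tau/\theta)$ of these values occur, and each occurs boundedly often. Between consecutive cuts, each coordinate either has absolute value at most $\theta e^{-b\tau}$, or varies by a factor of at most $1+\theta$. The total number of intervals is $O(\tau\theta^{-2})=O(\theta^{-3})$.
\end{proof}

\end{document}
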